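\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\map}{\operatorname{map}}

\title[Integral augmentations come from generating families]{Integral augmentations of Legendrian links come from generating families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
It is shown that every graded augmentation over $\Z$ of the differential graded algebra of a Legendrian link in $\R^3$ is induced by a linear-quadratic at infinity generating family. No restriction is placed on the degrees of the Reeb chords. The main step is to lift every simple sheaf over $\Z$ on the front plane to a sheaf of spectra. For a link of two maximal unknots, it is also shown that the generating family spectrum is a wedge of spheres, that the generating family polynomial can be read from a normal ruling, and that the sum of its coefficients depends only on the smooth type of the link.
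\end{abstract}

\maketitle

\section{Introduction}

Legendrian links in $\R^3$ have polynomial invariants of two different origins. One kind comes from linearizing the Chekanov--Eliashberg differential graded algebra (DGA) at an augmentation (Chekanov \cite{Ch}). The other comes from the sublevel sets of generating families (Traynor \cite{Tr}). Jordan and Traynor \cite{JT} proved that a \emph{maximal unknot}, an unknot with Thurston--Bennequin invariant $-1$, has only one linear-quadratic at infinity (LQ) generating family up to equivalence. This gave them a polynomial $\Gamma^-$ for links of two maximal unknots. In their examples $\Gamma^-$ agreed with a DGA polynomial, and they asked whether some refinement of normal rulings could also recover it.

The comparison with the DGA has since been pursued for all links. Fuchs and Rutherford \cite{FR} showed that a generating family determines an augmentation over $\Z/2$ with the same homology; see also Henry \cite{He}. Ng, Rutherford, Shende, Sivek and Zaslow \cite{NRSSZ} identified augmentations with the simple sheaves of \cite{STZ}. Shende \cite{Sh} used sheaves to give a converse to the theorem of Fuchs and Rutherford. To our knowledge this converse has been established only over $\Z/2$, where every filtered complex splits into elementary pieces.

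A generating family has Morse complexes over $\Z$, and these need not split. Realizing them meets a new difficulty. Two adjacent critical values can be exchanged only if an attaching map in a stable homotopy group of spheres vanishes, and the Morse complex does not record this map. Courte and Shende \cite{CS} recently classified generating families in terms of sheaves of spectra. They show that sheaves over $\Z$ lift to spectra provided that all Reeb chords have degree at most $1$ \cite[Theorem 2]{CS}. For links in $\R^3$ we remove this hypothesis.

\begin{theorem}[Realization Theorem; see Theorem \ref{realize}]
Let $\Lambda\subset\R^3$ be a Legendrian link with a Maslov potential. Every compactly supported simple sheaf over $\Z$ for $\Lambda$ is, up to a shift, the sheaf of sublevel set chains of an LQ generating family for $\Lambda$. In particular, every graded augmentation over $\Z$ is induced by an LQ generating family.
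\end{theorem}

\noindent Thus a single generating family reproduces the Chekanov polynomials of a given integral augmentation in all characteristics at once; see Corollary \ref{homology}.

The lift to spectra is constructed in Section \ref{lifting}. We filter the sheaf by its homology sheaves, although these no longer satisfy the conditions imposed by $\Lambda$. Since the plane has dimension two, only an obstruction coming from the Hopf map survives. It vanishes because representations of a type $A$ quiver, together with their morphisms, lift from $\Z/2$ to $\Z/4$. In Section \ref{existence} the lift is turned into a generating family.

We then return to a link $L=(\Lambda_1,\Lambda_0)$ of two maximal unknots. The polynomial $\Gamma^-$ is the Poincar\'e polynomial of a spectrum $C(L)$, defined up to suspension. After an isotopy in $S^3$, the component $\Lambda_0$ becomes the closure of the line over a point $p$ of the front plane. We call the front $F$ of $\Lambda_1$ together with $p$ a \emph{pointed front} for $L$. The following answers the question about rulings.

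\begin{theorem}[See Theorem \ref{formula}]
Let $(F,p)$ be a pointed front for $L$. Let $D_1,\dots,D_r$ be the disks of the unique normal ruling of $F$ that contain $p$, and let $\mu(D_j)$ be the Maslov potential of the lower edge of $D_j$. Then, up to an overall shift,
\[
C(L)\simeq\bigvee_{j=1}^r\Sigma^{\mu(D_j)}\Sph
\qquad\text{and}\qquad
\Gamma^-(\lambda)[L]=\sum_{j=1}^r\lambda^{\mu(D_j)} .
\]
\end{theorem}

\noindent So for these links the stable homotopy refinement proposed by Tanaka and Traynor \cite{TT} contains exactly the information in $\Gamma^-$. The formula also lets us separate the topological part of $\Gamma^-$ from its Legendrian part.

\begin{theorem}[See Theorem \ref{smooth}]
The number $\Gamma^-(1)[L]$ depends only on the smooth isotopy class of $L$. It is at most the number of points in which $\Lambda_1$ meets any smoothly embedded transverse spanning disk of $\Lambda_0$.
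\end{theorem}

\noindent The smoothly isotopic links distinguished in \cite{JT} all differ only in the grading of their homology. This theorem shows that no other difference is possible.

\section{Background information}\label{background}

We use the contact form $dz-y\,dx$ on $\R^3$. A generating family $f\colon\R\times\R^N\to\R$ generates the Legendrian $\{(x,\partial_xf,f)\mid\partial_vf=0\}$. We write $f_x=f(x,\cdot)$, and $g^c=\{g\le c\}$ for any function $g$. The Morse index of $f_x$ gives a Maslov potential. The family is LQ if it equals $l+Q(v)$ outside a compact set, with $l\in\R$ and $Q$ a nondegenerate quadratic form. The substitutions $l\mapsto l\mp Q(v)$ exchange LQ families with families that equal a nonzero linear function $\ell$ outside a compact set. We use the two forms interchangeably.

Fix a link $\Lambda$ with an integer Maslov potential $\mu$. We may assume that the cusps and crossings of its front have distinct $x$--coordinates. Choose $x_0<\dots<x_t$ so that the front lies between $x_0$ and $x_t$ and each open strip $x_{i-1}<x<x_i$ contains one cusp or crossing, with none on the lines $x=x_i$. Number the strands over $x_i$ as $1,\dots,n_i$ from the bottom. Number the gaps by the ordered set $[n_i]=\{0<\dots<n_i\}$, so that strand $j$ separates gaps $j-1$ and $j$.

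To the $i$th strip we assign monotone maps
\[
[n_{i-1}]\xleftarrow{\ \alpha_i\ }J_i\xrightarrow{\ \beta_i\ }[n_i].
\]
If strands $k$ and $k+1$ cross, then $J_i=[n_i]\setminus\{k\}$ and both maps are inclusions. If strands $k$ and $k+1$, out of $n+2$, meet at a cusp, then $J_i=[n+2]\setminus\{k\}$. In this case the map to $[n+2]$ is the inclusion, and the map to $[n]$ is the surjection that identifies $k-1$ with $k+1$. The elements of $J_i$ label disjoint graphs $z=\gamma_j(x)$ that cross the strip without meeting the front.

\begin{definition}
A \emph{diagram} $X$ in a category or $\infty$--category $\mathcal C$ consists of functors $X_i\colon[n_i]\to\mathcal C$, called \emph{slices}, and equivalences $\theta_i\colon\alpha_i^*X_{i-1}\to\beta_i^*X_i$.
\end{definition}

Below, $R$ is the sphere spectrum $\Sph$, the ring $\Z$, or a field. By $R$--modules we mean spectra in the first case and objects of the derived $\infty$--category in the others. Quotients denote cofibers.

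\begin{definition}
A \emph{Morse diagram over $R$} is a diagram of $R$--modules such that:
\begin{enumerate}
\item[(M1)] $X_i(0)=0$, and $X_i(j)/X_i(j-1)\simeq\Sigma^{\mu_j}R$, where $\mu_j$ is the potential of strand $j$;
\item[(M2)] at a crossing of strands $k$ and $k+1$, the map
\[
X_{i-1}(k)/X(k-1)\ \oplus\ X_i(k)/X(k-1)\longrightarrow X(k+1)/X(k-1)
\]
is an equivalence. Here $X(k\pm1)$ are the values identified by $\theta_i$.
\end{enumerate}
\end{definition}

An LQ family $f$ has a Morse diagram $X_f$ over $\Sph$. Its slices are $j\mapsto\Sigma^\infty(f_{x_i}^{c_j}/f_{x_i}^{c_0})$, where $c_j$ lies in gap $j$. The sets $\{f\le\gamma_j(x)\}$ form nested fiber bundles over $[x_{i-1},x_i]$, and these give $\theta_i$. Condition (M2) holds because two handles are attached at the same level at the moment of crossing.

Over $\Z$ or a field, Morse diagrams are the combinatorial description of the compactly supported sheaves with singular support $\Lambda$ and microlocal rank one \cite[Sections 3 and 5]{STZ}. These are the \emph{simple sheaves} of the Introduction. The slices are the restrictions to vertical lines, and (M2) is the singular support condition at a crossing.

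A graded augmentation $\epsilon$ determines a Morse diagram $X_\epsilon$ \cite[Section 7]{NRSSZ}. Its slices are the filtered complexes in the Morse complex sequence of $\epsilon$. Their differentials and the maps $\theta_i$ are integer polynomials in the values of $\epsilon$, so $X_\epsilon$ is defined over $\Z$ when $\epsilon$ is, compatibly with change of coefficients. Over a field, $\epsilon\mapsto X_\epsilon$ is an equivalence from the augmentation category to the category of simple sheaves \cite{NRSSZ}. We say that $f$ \emph{induces} an integral augmentation $\epsilon$ if $H\Z\wedge X_f$ is a shift of $X_\epsilon$.

Finally we recall normal rulings, called admissible decompositions in \cite{JT}. A \emph{normal ruling} pairs the strands over each $x_i$. Two strands meeting at a cusp are paired, and the other pairs continue past the cusp. Two strands that cross are not paired. At a crossing the pairing either follows the strands or stays constant as a pairing of $\{1,\dots,n_i\}$. The second case, a \emph{switch}, is allowed only if the two pairs involved are not interlaced. The ruling is \emph{graded} if the two strands at each switch have the same potential. The vertical segments between paired strands sweep out the \emph{disks} of the ruling.

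Reidemeister moves induce local bijections of rulings, and of graded rulings, that preserve the number of switches minus the number of right cusps (Chekanov and Pushkar \cite{CP}). Hence every generic front of a maximal unknot has exactly one normal ruling, and this ruling is graded.

\section{Lifting diagrams to the sphere spectrum}\label{lifting}

Realizing a diagram of abelian groups by Moore spectra is a form of Steenrod's problem, which has a negative answer in general (Carlsson \cite{Ca}). In this section we solve it for the diagrams of Section \ref{background} and then pass to complexes. Conditions (M1) and (M2) play no role until the last step.

\subsection{Lifting from $\Z/2$ to $\Z/4$}

If $I$ is an interval in a finite ordered set and $\Bbbk$ is a ring, let $\Bbbk_I$ be the functor equal to $\Bbbk$ on $I$, with identity maps, and to $0$ elsewhere.

\begin{lemma}\label{mod4}
Every diagram $W$ of finite-dimensional $\Z/2$--vector spaces is isomorphic to $V/2$ for a diagram $V$ of finitely generated free $\Z/4$--modules.
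\end{lemma}

\begin{proof}
Each slice $W_i$ is a direct sum of functors $(\Z/2)_I$. Let $V_i$ be the corresponding sum of functors $(\Z/4)_I$. The preimage of an interval under a monotone map is an interval or is empty. Therefore $\alpha_i^*V_{i-1}$ and $\beta_i^*V_i$ are again sums of such functors.

The module $\Hom(\Bbbk_I,\Bbbk_{I'})$ is either $\Bbbk$ or $0$, and which case occurs depends only on $I$ and $I'$. So $\theta_i$ lifts to a morphism $\alpha_i^*V_{i-1}\to\beta_i^*V_i$. At each element of $J_i$ this is a map of free $\Z/4$--modules that is invertible modulo $2$, and hence invertible.
\end{proof}

\subsection{Diagrams of Moore spectra}

Let $A$ be a finitely generated abelian group, and let $A[2]$ be the kernel of multiplication by $2$. A Moore spectrum $M$ for $A$ has finitely many cells, of dimensions $0$ and $1$, and has homology $A$ in degree $0$. We have $\pi_1M=A/2$. If $M'$ is a Moore spectrum for $A'$, there is a natural exact sequence
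\begin{equation}\label{uct}
0\to\Ext(A,A'/2)\to[M,M']\to\Hom(A,A')\to0 .
\end{equation}
For the Moore spectrum $\Sph/2$ of $\Z/2$ this reads
\begin{equation}\label{two}
0\to A'/2\to[\Sph/2,M']\to A'[2]\to0 .
\end{equation}
In particular $[\Sph/2,M']$ is a $\Z/4$--module.

Moore spectra do not depend functorially on $A$. The next lemma, a variant of the classical description of their homotopy category (see Baues \cite[Chapter 1]{Ba}), supplies enough extra data to make them do so. Let $\mathcal T$ be the category of triples $(A,V,\tau)$, where $V$ is a free $\Z/4$--module and $\tau\colon V/2\to A[2]$ is an isomorphism. A morphism is a pair $\phi\colon A\to A'$, $\psi\colon V\to V'$ compatible with $\tau$ and $\tau'$.

\begin{lemma}\label{moore}
There is a functor from $\mathcal T$ to the homotopy category of spectra that sends $(A,V,\tau)$ to a Moore spectrum for $A$, and $(\phi,\psi)$ to a map inducing $\phi$ on homology.
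\end{lemma}

\begin{proof}
For each triple choose a Moore spectrum $M$. Since $V$ is free, \eqref{two} allows us to choose a homomorphism $\nu\colon V\to[\Sph/2,M]$ lifting $\tau$. We claim that for each morphism $(\phi,\psi)$ there is exactly one $g\in[M,M']$ that induces $\phi$ and satisfies $g_*\nu=\nu'\psi$. Functoriality follows from the uniqueness.

By \eqref{uct} some $g$ induces $\phi$. The homomorphism $g_*\nu-\nu'\psi$ has zero image in $A'[2]$, so it takes values in $A'/2$. It therefore factors through $V/2\cong A[2]$, and defines an element of $\Hom(A[2],A'/2)$. Adding $\kappa\in\Ext(A,A'/2)$ to $g$ changes this element by the image of $\kappa$ under the restriction map
\[
\Ext(A,A'/2)\to\Ext(A[2],A'/2)=\Hom(A[2],A'/2).
\]
This map is an isomorphism, as one checks for cyclic $A$. If $A$ is $\Z$ or has odd order, both sides vanish. If $A=\Z/2^r$, both sides are isomorphic to the finite group $A'/2$, and restriction to a subgroup is onto. So exactly one choice of $\kappa$ makes the element vanish.
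\end{proof}

\begin{proposition}\label{heart}
For every diagram $H$ of finitely generated abelian groups there is a diagram $M$ of Moore spectra with $H\Z\wedge M\simeq H$.
\end{proposition}

\begin{proof}
Applying Lemma \ref{mod4} to $H[2]$ promotes $H$ to a diagram in $\mathcal T$. Lemma \ref{moore} then gives a diagram in the homotopy category of spectra. Each of its slices is a string of homotopy classes, and choosing representatives lifts it to a functor to spectra. Each $\theta_i$ is a ladder of homotopy commutative squares, and choosing a homotopy for each square lifts it to an equivalence of functors. The definition of a diagram requires no further compatibility.

Call the result $M$. The diagram $H\Z\wedge M$ has homology only in degree $0$. It is therefore equivalent to its diagram of homology groups, which is $H$.
\end{proof}

\begin{remark}
Proposition \ref{heart} does not follow from dimension alone. Consider the tautological local system $(\Z/2)^n$ on a $2$--complex with fundamental group $GL_n(\Z/2)$. Since $[\Sph/2,\Sph/2]=\Z/4$, a realization by Moore spectra would split the map $GL_n(\Z/4)\to GL_n(\Z/2)$. No splitting exists for $n\geq4$ (Sah \cite{Sa}). For closed surfaces, an analogue of Lemma \ref{mod4} for local systems is due to Conti, Demarche and Florence \cite{CDF}.
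\end{remark}

\subsection{Diagrams of complexes}

A spectrum is \emph{$c$--connective} if its homotopy groups vanish in degrees below $c$.

\begin{lemma}\label{vanish}
Let $X$ and $Y$ be diagrams of spectra. Suppose that the values of $X$ are finite spectra with cells of dimension at most $b$, and that the values of $Y$ are $(b+3)$--connective. Then every map $X\to Y$ is null.
\end{lemma}

\begin{proof}
The mapping spectrum from any value of $X$ to any value of $Y$ is $3$--connective. For functors $P$ and $Q$ on $[n]$, the spectrum $\map(P,Q)$ is the fiber of
\[
\prod_j\map(P(j),Q(j))\to\prod_{j>0}\map(P(j-1),Q(j)).
\]
So the mapping spectra between slices, or between their pullbacks to $J_i$, are $2$--connective. In turn, $\map(X,Y)$ is the fiber of
\[
\prod_i\map(X_i,Y_i)\to\prod_i\map(\alpha_i^*X_{i-1},\beta_i^*Y_i),
\]
and is therefore $1$--connective.
\end{proof}

\begin{theorem}[Lifting Theorem]\label{lift}
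For every diagram $X$ of perfect complexes over $\Z$ there is a diagram $\widetilde X$ of finite spectra with $H\Z\wedge\widetilde X\simeq X$. If $X$ is a Morse diagram, then so is $\widetilde X$.
\end{theorem}

\begin{proof}
We use induction on the number of degrees in which $X$ has homology. If there are none, take $\widetilde X=0$. Otherwise let $a$ be the lowest such degree, and let $X'=\tau_{>a}X$ be the objectwise truncation. Then $X$ is the fiber of a map of diagrams
\[
\kappa\colon\Sigma^aH_a(X)\to\Sigma X'.
\]
By induction $X'$ has a lift $Y$. The values of $Y$ are $(a+1)$--connective by the Hurewicz theorem. By Proposition \ref{heart}, $H_a(X)$ has a lift $M$ whose values are Moore spectra.

The map $\kappa$ is adjoint to a map of diagrams of spectra $\Sigma^aM\to H\Z\wedge\Sigma Y$. Let $E$ be the cofiber of $\Sph\to H\Z$, which is $2$--connective. The obstruction to factoring the adjoint through $\Sigma Y$ is a map
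\[
\Sigma^aM\to E\wedge\Sigma Y .
\]
The source has cells of dimension at most $a+1$, and the target is $(a+4)$--connective. By Lemma \ref{vanish} the obstruction is null. We obtain $\widetilde\kappa\colon\Sigma^aM\to\Sigma Y$ with $H\Z\wedge\widetilde\kappa\simeq\kappa$, and we let $\widetilde X$ be its fiber.

A finite spectrum with no homology is zero, and a finite spectrum with the homology of a sphere is a sphere. Hence (M1) and (M2) for $X$ imply the same conditions for $\widetilde X$.
\end{proof}

\section{Existence of LQ generating families}\label{existence}

The next proposition is a one-dimensional counterpart of the main theorem of \cite{CS}, which concerns the larger class of tame families. We give a direct proof that produces an LQ family. As in \cite{CP,FR,Sh}, the family is built from left to right.

\begin{proposition}\label{build}
For every Morse diagram $X$ over $\Sph$ there is an LQ generating family $f$ for $\Lambda$ such that $X_f$ is an iterated suspension of $X$.
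\end{proposition}

\begin{proof}
After suspending $X$ and shifting $\mu$, we may assume that $\mu$ takes values in an interval $[m,M]$ with $m\ge3$ and $M\le2m-2$. Fix $N\ge2M+4$. All functions on $\R^N$ below equal $\ell$ outside a compact set, and their critical points have indices in $[m,M]$.

Let $c$ be a regular value of such a Morse function $g$. Up to homotopy, $g^c$ is a half-space with cells of dimension at least $m$ attached, so it is $(m-1)$--connected. Turning the handles upside down shows that $g^c$ is also obtained from $g^{-1}(c)$ by attaching cells of dimension at least $N-M$. Thus $g^{-1}(c)\subset g^c$ is $(N-M-1)$--connected. In particular the level sets are simply connected.

Start with $\ell$ at $x_0$. Suppose that a path of functions has been constructed up to $x_{i-1}$, with the prescribed sequence of cusps and crossings, and that its diagram has been identified with $X$ up to that point. Let $g$ be the last function, and choose regular values $c_j$ in its gaps. In each of three cases we describe the possible extensions of $X_{i-1}$ across the next strip, and realize the one given by $X$.

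\emph{Left cusp.} The composite $X_i(k-1)\to X_i(k)\to X_i(k+1)$ is an equivalence. It follows that $X_i$ is the direct sum of the pullback of $X_{i-1}$ and a functor supported at $k$, compatibly with $\theta_i$. By (M1) the second summand is a sphere of prescribed dimension. So the extension is unique up to an equivalence fixing $X_{i-1}$. Any birth with the prescribed indices in the prescribed gap realizes it.

\emph{Right cusp.} The functor $\beta_i^*$ is fully faithful, so the extension is again unique. Its existence implies that $X_{i-1}(k-1)\to X_{i-1}(k+1)$ is an equivalence. Hence the two critical points between $c_{k-1}$ and $c_{k+1}$ have incidence number $\pm1$. The levels are simply connected and the indices lie between $3$ and $N-3$. So the two points can be cancelled \cite[Theorems 6.4 and 5.4]{Mi}, along a path with a single death that is compactly supported between these two levels \cite{Ce}.

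\emph{Crossing.} Put $A=g^{c_{k-1}}$, $B=g^{c_k}$, $D=g^{c_{k+1}}$ and $V=\partial B$. Let $P$ be the critical point in $B\setminus A$, and let $Q$, of index $q$, be the one in $D\setminus B$.

An extension is a factorization $X(k-1)\to X_i(k)\to X(k+1)$ of the given map. It can be recovered by pullback from the induced map
\[
s\colon\Sigma^q\Sph\simeq X_i(k)/X(k-1)\longrightarrow X(k+1)/X(k-1)\simeq\Sigma^\infty(D/A).
\]
It therefore suffices to realize the homotopy class of $s$. Both $A$ and $(D,A)$ are $(m-1)$--connected, and $q\le2m-2$. By homotopy excision and the Freudenthal theorem, we may regard $s$ as an element of $\pi_q(D,A)$.

Choose a gradient-like vector field, constant outside a compact set. Let $e$ be the descending disk of $Q$, with $\partial e\subset V$, and let $Z\subset B$ be the ascending disk of $P$. The downward flow retracts $B\setminus Z$ onto $A$. By (M2), the image of $s$ in $\pi_q(D,B)\cong\Z$ is the class of $e$, suitably oriented. Hence $s$ is represented by $e\cup h$, where $h$ is a homotopy in $B$ from $\partial e$ to a sphere in $B\setminus Z$.

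The inclusions $V\subset B$ and $V\setminus Z\subset B\setminus Z$ are both $(N-M-1)$--connected. For the second, note that the flow identifies $V\setminus Z$ with the complement in $\partial A$ of a sphere of dimension less than $M$. We may thus assume that $h$ lies in $V$ and ends in $V\setminus Z$. Since $\dim V\geq2q+1$, general position makes $h$ an isotopy of embedded spheres.

Use this isotopy to modify the vector field just above $V$ \cite[Lemma 4.7]{Mi}. The descending disk of $Q$ now misses $Z$, continues down to $\partial A$, and represents $s$. The critical value of $Q$ can then be lowered past that of $P$, with one transverse crossing, by a deformation supported near this disk \cite[Lemma 2.1]{La}. The new middle sublevel set retracts onto the union of $A$ and the disk, so its class is $s$.

This completes the induction. At $x_t$ we reach a function with no critical points that equals $\ell$ outside a compact set. Cerf's pseudoisotopy theorem for $D^{N-1}$ \cite{Ce} joins it to $\ell$ through such functions. We now have a family, linear at infinity, whose diagram is $X$.

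Its front has the same sequence of cusps and crossings as the front of $\Lambda$. The two links are therefore Legendrian isotopic through fronts with this same sequence. After a stabilization, this isotopy lifts to a path of LQ families \cite[Theorem 3.1]{JT}. Stabilization suspends the diagram. The diagram does not change along the path, since the graphs $\gamma_j$ can be moved with the front.
\end{proof}

\begin{theorem}\label{realize}
For every Morse diagram $X$ over $\Z$ there is an LQ generating family $f$ for $\Lambda$ such that $H\Z\wedge X_f$ is a shift of $X$. In particular, every graded augmentation over $\Z$ is induced by an LQ generating family.
\end{theorem}

\begin{proof}
By (M1) the values of $X$ are perfect complexes. Apply Theorem \ref{lift} and then Proposition \ref{build}. For an augmentation $\epsilon$, take $X=X_\epsilon$.
\end{proof}

\begin{corollary}\label{homology}
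Let $\epsilon$ be a graded augmentation over $\Z$. There is an LQ family $f$ such that, for every field $\Bbbk$, the generating family homology of $f$ over $\Bbbk$ is isomorphic to the contact homology of $\Lambda$ linearized at $\epsilon\otimes\Bbbk$.
\end{corollary}

\begin{proof}
Let $f$ induce $\epsilon$. With the usual regradings, the first homology is computed by the derived endomorphisms of $H\Bbbk\wedge X_f$ \cite{Sh}, and the second by those of $X_\epsilon\otimes\Bbbk$ \cite{NRSSZ}. These two diagrams differ by a shift.
\end{proof}

\noindent For example, the augmentations with torsion in their linearized homology found by Lipshitz and Ng \cite{LN} all come from generating families.

\section{Polynomial calculations for links of unknots}\label{unknots}

Let $L=(\Lambda_1,\Lambda_0)$ be a link of two maximal unknots with LQ families $f_1$ and $f_0$. Put $\Delta(x,v,w)=f_1(x,v)-f_0(x,w)$ and
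\[
C(L)=\Sigma^\infty(\Delta^0/\Delta^{-\infty}),
\]
where $\Delta^{-\infty}$ is a sublevel set below all critical values. Up to suspension, $C(L)$ is a Legendrian invariant of $L$. Indeed, the uniqueness and persistence theorems of \cite{JT} reduce this to the facts that a stabilization suspends the quotient, and that a deformation along which $0$ stays regular preserves it; compare \cite{TT}. The polynomial $\Gamma^-(\lambda)[L]$ is the Poincar\'e polynomial of $C(L)$ over $\Z/2$, normalized to have degree zero.

We compute $C(L)$ with a family adapted to a ruling. The first lemma is a version over $\Sph$ of a construction in \cite{CP,FR}. For strands $a<b$, let $\Sph_{[a,b)}$ be the slice equal to $\Sph$ on the gaps $a,\dots,b-1$ and to zero elsewhere.

\begin{lemma}\label{ruling}
Given a graded normal ruling, there is a Morse diagram over $\Sph$ whose slices are $\bigoplus\Sigma^{\mu_a}\Sph_{[a,b)}$, with one summand for each pair $a<b$ of the ruling.
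\end{lemma}

\begin{proof}
Condition (M1) holds since $\mu_b=\mu_a+1$ for paired strands. In every strip the pullbacks of the two slices to $J_i$ agree, summand by summand. At a cusp, or at a crossing that is not a switch, we use this identification as $\theta_i$. In the second case (M2) holds because the crossing strands belong to different summands.

At a switch, let $I$ and $I'$ be the pullbacks of the summands containing strands $k$ and $k+1$, respectively. We claim there is a map $\chi\colon I\to I'$ that is an equivalence on the cofibers from $k-1$ to $k+1$. Normality leaves three cases.
\begin{itemize}
\item Both strands are lower ends of their pairs. Then $I$ and $I'$ begin together, $I$ is longer, and $\chi$ is the quotient map.
\item Both are upper ends. Then $I$ and $I'$ end together, $I$ is shorter, and $\chi$ is the inclusion.
\item Strand $k$ is an upper end and strand $k+1$ a lower end. Then $\chi$ is a suspension of the connecting map of the cofiber sequence $\Sph_{[k+1,b)}\to\Sph_{[a,b)}\to\Sph_{[a,k)}$ on $J_i$.
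\end{itemize}
Take $\theta_i=1+\chi$. The map in (M2) then has matrix $\left(\begin{smallmatrix}1&1\\ \pm1&0\end{smallmatrix}\right)$, which is invertible.
\end{proof}

Regard $\R^3$ as the complement of a point $\infty$ in the standard contact $S^3$, so that the $y$--axis closes up to a Legendrian great circle $Y$. The $y$--axis projects to the origin $p$ of the front plane. A \emph{pointed front for $L$} is the generic front $F$ of a knot $\Lambda_F$ disjoint from $Y$ such that $(\Lambda_F,Y)$ is Legendrian isotopic to $L$ in $S^3$. Pointed fronts exist, since $\Lambda_0$ is Legendrian isotopic to $Y$ (Eliashberg and Fraser \cite{EF}).

To work in $\R^3$ we replace $Y$ by a \emph{spike}. This is a standard eye over a short interval $[-\eta,\eta]$ whose cusps and lower arc lie far below $F$. Its upper arc increases to $p$ and then decreases, and agrees with $z=-Kx^2$ until it is far below $F$.

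\begin{lemma}\label{spike}
For $K$ large, $L$ is Legendrian isotopic in $\R^3$ to the union of $\Lambda_F$ and a spike.
\end{lemma}

\begin{proof}
Fix a large box about the origin that contains $\Lambda_F$. In this box the spike is the arc $(-y/2K,\ y,\ -y^2/4K)$, which converges smoothly to $Y$ as $K\to\infty$. An isotopy missing $\Lambda_F$ therefore turns the spike into a maximal unknot $Y'$ that agrees with $Y$ in the box.

There is a contact isotopy of $S^3$ carrying $Y$ to $Y'$ and respecting their orientations. By uniqueness of standard neighborhoods of a point on an oriented Legendrian curve, we may take its time-one map to be the identity near the origin. The dilations $(x,y,z)\mapsto(cx,cy,c^2z)$ shrink $\Lambda_F$ into that neighborhood while missing both $Y$ and $Y'$. Hence $(\Lambda_F,Y)$ and $(\Lambda_F,Y')$ are isotopic in $S^3$. A generic isotopy between links in $\R^3$ misses $\infty$.
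\end{proof}

\begin{theorem}\label{formula}
Let $F$ be a pointed front for $L$, and let $D_1,\dots,D_r$ be the disks of its normal ruling that contain $p$. Up to suspension, $C(L)\simeq\bigvee_j\Sigma^{\mu(D_j)}\Sph$. Consequently $\Gamma^-(\lambda)[L]=\lambda^h\sum_j\lambda^{\mu(D_j)}$ for some $h\in\Z$.
\end{theorem}

\begin{proof}
We may assume that $x=0$ is one of the lines $x=x_i$. Apply Lemma \ref{ruling} and Proposition \ref{build} to the ruling of $F$ to obtain a family $f_1$, linear at infinity. After reparametrizing $x$, which changes $F$ by an isotopy missing $p$, we may assume that $f_1(x,v)=g(v)$ for $x$ near $0$. By construction, $\Sigma^\infty(g^0/g^{-\infty})$ is the stated wedge of spheres up to suspension. It remains to identify this spectrum with $C(L)$.

Take $\Lambda_0$ to be a spike so thin that $f_1=g$ over $[-\eta,\eta]$. It has a family $f_0(x,w)$, with $w\in\R$, that equals $w$ outside a compact set and is increasing in $w$ for $|x|\ge\eta$. For $|x|<\eta$ it has a local maximum at $w_+(x)$ and a local minimum at $w_-(x)>w_+(x)$. Let
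\[
\Omega=\{(x,w)\mid |x|\le\eta,\ w\le w_-(x)\}.
\]
For $c\le0$, write $\Delta^c=U\cup U'$, where $U$ is the part over $\Omega$ and $U'$ is the part over the closure of its complement.

The set $U'$ is preserved when $w$ increases, and any compact set is carried into $U'$ by a large translation in $w$. So $U'$ is contractible. On the line $\partial\Omega$, the values of $f_0$ lie below all critical values of $g$. So $U\cap U'$ is a bundle of half-spaces over $\partial\Omega$, and is contractible too.

Finally, $\Omega$ contracts to the point $(0,w_+(0))$ along paths on which $f_0$ increases: first move $w$ to $w_+(x)$, and then move $x$ to $0$. Since $f_0=0$ at that point, $U$ deformation retracts onto a copy of $g^c$. Thus $g^c\to\Delta^c$ is a homotopy equivalence for every $c\le0$, compatibly with inclusions. It follows that $\Delta^0/\Delta^{-\infty}\simeq g^0/g^{-\infty}$.
\end{proof}

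\section{Comparison to smooth invariants}\label{comparison}

For the generic front $F$ of any link, with $p\notin F$, define the \emph{pointed ruling polynomial}
\[
\Phi(F)=\sum_\rho z^{j(\rho)}s^{d(\rho)}.
\]
The sum is over all normal rulings, graded or not. Here $j(\rho)$ is the number of switches minus the number of right cusps, $d(\rho)$ is the number of disks containing $p$, and $z$ and $s$ are formal variables. Since the bijections of \cite{CP} are local, $\Phi$ is unchanged by Legendrian isotopies whose fronts miss $p$. By Theorem \ref{formula}, a pointed front for $L$ satisfies
\begin{equation}\label{phi}
\Phi(F)=z^{-1}s^{\Gamma^-(1)[L]}.
\end{equation}
We will show that $\Phi$ is determined by a Kauffman skein class. A related result for unweighted rulings in $\mathcal J^1(S^1)$ is due to Lavrov and Rutherford \cite{LR}.

\subsection{Kauffman skein classes}

We consider unoriented link and tangle diagrams up to regular isotopy, modulo the Dubrovnik relations. These say that $\sigma-\sigma^{-1}=z(1-e)$, where $\sigma$ is a positive braid crossing and $e$ is the cap-cup tangle; that a positive curl is a factor of $u^{-1}$; and that a trivial circle is a factor of $1+(u^{-1}-u)/z$. The empty diagram is allowed. Coefficients lie in $\mathbb K(u)$, where $\mathbb K=\mathbb Q(z)$. Let $\mathcal O\subset\mathbb K(u)$ be the ring of rational functions regular at $u=0$.

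For a front or a front tangle $T$ with $c$ right cusps, let $[T]$ be $u^c$ times the class of the diagram obtained by rounding the cusps. A front missing $p$ has such a class in the skein module $\mathcal S$ of the annulus $\R^2\setminus\{p\}$.

For a positive braid $\beta$ on $n$ strands, let $\widehat\beta$ be the front made of $n$ nested eyes around $p$, with $\beta$ inserted in the lower strands. For a partition $\nu$ of $n$, let $A_\nu=\widehat\beta$, where $\beta$ consists of one block $\sigma_1\cdots\sigma_{m-1}$ for each part $m$ of $\nu$. We use four known facts.
\begin{enumerate}
\item[(K1)] The class of a closed front in the plane lies in $\mathbb K[u]$, and its value at $u=0$ is $\sum_\rho z^{j(\rho)}$ (Rutherford \cite{Ru}).
\item[(K2)] The skein module of tangles in a disk with $2n$ ends is spanned by a set indexed by the pairings of the ends (Morton and Wassermann \cite{MW}).
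\item[(K3)] The classes $[A_\nu]$ are linearly independent in $\mathcal S$ (Turaev \cite{Tu}).
\item[(K4)] Modulo commutators, the Hecke algebra on $n$ strands, with $\sigma^2=1+z\sigma$, is spanned by the block braids above, one for each partition of $n$ (Geck and Pfeiffer \cite{GP}).
\end{enumerate}

Cut a front along $x=0$ into a left tangle $T$ and a right tangle $T'$, each with $2n$ ends. For a pairing $\pi$ of the ends, let $R(T)_\pi$ be the sum of $z^{j(\rho)}$ over the rulings of $T$ that end in $\pi$, and define $R(T')_\pi$ likewise. Let $d(\pi)$ be the number of pairs separated by $p$. Then
\begin{equation}\label{cut}
\Phi(TT')=\sum_\pi s^{d(\pi)}R(T)_\pi R(T')_\pi .
\end{equation}

We construct a left tangle $E_\pi$ recursively, working from its right end. If two adjacent ends on the same side of $p$ are paired, join them by a left cusp. Otherwise, if two adjacent ends on the same side belong to interlaced pairs, exchange them by a crossing.

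When neither step applies, no pair $a<b$ lies on one side of $p$. Indeed, for a shortest such pair, the pairs containing $a$ and $a+1$ would be interlaced. The remaining $d(\pi)$ pairs are then nested around $p$, and we close them by nested left cusps. The horizontal line through $p$ can be drawn to meet $E_\pi$ only at these last cusps. Let $\overline E_\pi$ be the reflected right tangle.

\begin{lemma}\label{replace}
For every left tangle $T$ there are $c_\pi\in\mathcal O$ with
\[
[T]=\sum_\pi c_\pi[E_\pi]\qquad\text{and}\qquad R(T)=\sum_\pi c_\pi(0)R(E_\pi).
\]
The same holds for right tangles with the $\overline E_\pi$.
\end{lemma}

\begin{proof}
The number of crossings of $E_\pi$ equals the number of interlacings of $\pi$. The ruling with no switches ends in $\pi$. A ruling with a switch ends in a pairing that can be drawn with fewer crossings, and which thus has fewer interlacings. So the vectors $R(E_\pi)$ form a basis over $\mathbb K$, by triangularity, and so do the vectors $R(\overline E_\pi)$.

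Let $G$ be the matrix of classes of the closed planar fronts $E_\pi\overline E_{\pi'}$. By (K1) its value at $u=0$ is the matrix of dot products of these two bases. Hence $G$ is invertible over $\mathcal O$. The $[E_\pi]$ are therefore independent, and by (K2) they form a basis.

Write $[T]=\sum c_\pi[E_\pi]$ and close up both sides with each $\overline E_{\pi'}$. By (K1) and the invertibility of $G$, the $c_\pi$ lie in $\mathcal O$. Setting $u=0$ shows that $R(T)-\sum c_\pi(0)R(E_\pi)$ is orthogonal to every $R(\overline E_{\pi'})$, and so is zero. The argument for right tangles is the same.
\end{proof}

\subsection{Smooth invariance of the total rank}

\begin{proposition}\label{skein}
For every front $F$ missing $p$ there are unique $c_\nu\in\mathcal O$ with $[F]=\sum c_\nu[A_\nu]$, and $\Phi(F)=\sum c_\nu(0)\Phi(A_\nu)$. In particular, $[F]\in\mathcal S$ determines $\Phi(F)$.
\end{proposition}

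\begin{proof}
Regard $\mathcal S\oplus\mathbb K[s]$ as an $\mathcal O$--module, with $u$ acting as zero on the second summand. A front $F$ gives the element $([F],\Phi(F))$. Let $\mathcal M_n$ be the submodule spanned by the fronts that meet $x=0$ in at most $2n$ points, and let $\mathcal M_{-1}=0$. By (K3), it suffices to show that the $A_\nu$ with $|\nu|=n$ span $\mathcal M_n/\mathcal M_{n-1}$.

By Lemma \ref{replace} and \eqref{cut}, this quotient is spanned by the fronts $E_\pi\overline E_{\pi'}$. If $d(\pi)<n$, we can slide $p$ to the left, without crossing the front, to a vertical line meeting $2d(\pi)$ strands. Such a front therefore lies in $\mathcal M_{n-1}$, and similarly if $d(\pi')<n$.

The remaining fronts consist of $n$ nested eyes with positive braids in their upper and lower strands. Reidemeister II moves carry a crossing through the nested cusps from the upper strands to the lower ones, or back. So these fronts are isotopic, away from $p$, to fronts $\widehat\beta$. The same moves show that $\widehat\beta$ is unchanged by a cyclic rotation of the word $\beta$.

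Let $e'$ be the front tangle consisting of a right cusp followed by a left cusp. Both $[\,\cdot\,]$ and $\Phi$ satisfy the local relation
\[
\sigma^2=1+z\sigma-ze'.
\]
For skein classes, multiply the Dubrovnik relation by $\sigma$ and use $\sigma e=ue=[e']$. For rulings, suppose first that the two strands are paired. Then $\sigma$ acts as $0$ and $e'$ as $z^{-1}$. If they are not paired, $e'$ acts as $0$. Exchanging them then relates a pairing $\pi$ in which their pairs are not interlaced to a pairing $\pi'$ in which they are, and $\sigma$ acts by $\pi\mapsto\pi'+z\pi$ and $\pi'\mapsto\pi$. The relation holds in both cases.

Inserting $e'$ into $\widehat\beta$ gives an element of $\mathcal M_{n-1}$, since $p$ can slide to a vertical line between the two new cusps. Thus $\beta\mapsto\widehat\beta$ induces a surjection from the Hecke algebra onto $\mathcal M_n/\mathcal M_{n-1}$ that kills commutators. Now apply (K4).
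\end{proof}

\begin{theorem}\label{smooth}
If two links $L$ and $L'$ of two maximal unknots are smoothly isotopic, then $\Gamma^-(1)[L]=\Gamma^-(1)[L']$. If $\Lambda_1$ meets an embedded spanning disk of $\Lambda_0$ transversely in $w$ points, then $\Gamma^-(1)[L]\le w$.
\end{theorem}

\begin{proof}
Let $F$ and $F'$ be pointed fronts for the two links. There is an orientation-preserving diffeomorphism of $S^3$ that preserves $Y$ and carries $\Lambda_F$ to $\Lambda_{F'}$. The rotation $(x,y,z)\mapsto(-x,-y,z)$ reverses $Y$ and reflects fronts, which does not change $\Phi$. We may therefore assume that the diffeomorphism preserves the orientation of $Y$.

On the solid torus exterior to $Y$ it then preserves the meridian and the longitude, and so is isotopic to the identity. Thus $\Lambda_F$ and $\Lambda_{F'}$ are smoothly isotopic in the complement of $Y$. For a knot, $[F]$ is determined by this isotopy class and by the writhe minus the number of right cusps. The latter is the Thurston--Bennequin invariant, here $-1$. Hence $[F]=[F']$, and the first statement follows from Proposition \ref{skein} and \eqref{phi}.

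Under the second hypothesis, $[F]$ is the annular closure of a skein class of tangles with $w$ ends on each side. Modulo tangles that factor through $w-2$ strands, these classes form the Hecke algebra \cite{MW}. By (K4) and induction on $w$, the class $[F]$ lies in the span of the $[A_\nu]$ with $|\nu|\le w$. Since $\Phi(A_\nu)$ has degree at most $|\nu|$ in $s$, Proposition \ref{skein} and \eqref{phi} give the bound.
\end{proof}

\begin{remark}
For general links, Theorem \ref{realize} asserts existence only. Passing from spectra to chain complexes loses information already for generating families of the whole Hopf link \cite{CS}. We do not know whether the integral DGA of an arbitrary link determines its set of generating family spectra.
\end{remark}

\end{document}
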